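# Spin relaxation of a trapped unitary Fermi liquid at arbitrary mean free path

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of a spin dipole is calculated for a trapped normal Fermi gas with resonant interactions at low temperature. Within diffusion theory the slowest axial rate is exactly $12D_0/7R_z^2$ in the cigar limit and $(5\sqrt{11}-15)D_0/R^2$ in a sphere, where $D_0$ is the central diffusivity. In flat traps the mode is lost to a continuum of surface states. The diffusion approximation is then removed. The Landau kinetic equation with the full collision integral gives, in a long trap, a rate between 84% and 100% of the cigar value for any transverse mean free path. The mean relaxation time obeys sharp upper and lower bounds that hold for every aspect ratio and every mean free path.

---

Spin drag experiments on resonantly interacting atoms [1] measure the relaxation time of a whole cloud. To extract the local diffusivity one needs a trap factor. Bruun and Pethick formulated the diffusion problem in a trap and solved it for a classical gas [2]. Heiselberg extended it to low temperatures [3]. He wrote the rate as $\tau^{-1}=3ID_0/R_z^2$, with $R_z$ the axial Thomas-Fermi radius, and obtained variational upper estimates of the inhomogeneity factor $I$.

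Later work concentrated on the classical regime (see Ref. [4] for a review). Goulko, Chevy and Lobo reduced the Boltzmann equation in a long trap to a one-dimensional problem and left the degenerate gas for future work [5]. Schäfer's spin hydrodynamics interpolates between diffusive and ballistic flow, and he modelled low temperatures by a constant diffusivity [6]. The moment method [7] includes Pauli blocking but assumes that the spin components move rigidly. We know of no lower bound on $I$ for the degenerate unitary gas, and of no controlled result beyond diffusion theory. The latter is needed because the mean free path grows as $T^{-2}$ on cooling.

Both are supplied here. We first determine $I$ within diffusion theory, Eqs. (7), (9) and (12). We then bound the rate and the mean relaxation time in kinetic theory, Eqs. (20) and (24). Throughout, the gas is normal, the spin populations are equal and the polarization is small.

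The spin density obeys $\partial_t n_s=\nabla\cdot[D\chi\nabla(n_s/\chi)]$, where $\chi$ is the spin susceptibility [2]. The trap is harmonic with aspect ratio $\lambda=\omega_z/\omega_\perp$. We measure positions $\mathbf y=(\boldsymbol\rho,z)$ in units of the Thomas-Fermi radii and define

$$w=1-\rho^2-z^2,\qquad U=1-z^2,\qquad \theta=w/U. \tag{1}$$

For axially symmetric integrands $d^3y=\pi U\,d\theta\,dz$. At low temperature $n\propto w^{3/2}$, $\chi\propto w^{1/2}$ and $D\chi\propto n^p$, with $p=1$ in the dilute gas and $p=5/3$ at unitarity [3,8]. The trial function $n_s/\chi=z$ gives the estimate of Ref. [3],

$$I\le J_p=\frac{\int d^3y\,w^{3p/2}}{3\int d^3y\,w^{1/2}z^2}=\frac{\Gamma(4)\,\Gamma(3p/2+1)}{\Gamma(5/2)\,\Gamma(3p/2+5/2)}. \tag{2}$$

Thus $J_{5/3}=5/8$, which a cubic term in the trial function lowers to 0.59.

We take $p=5/3$ unless stated otherwise. Then $f=n_s/\chi$ obeys $\partial_tf=-(D_0/R_z^2)Lf$. With the scalar product $\langle f,h\rangle=\int d^3y\,w^{1/2}fh$, the operator $L$ is defined by

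$$\langle f,Lf\rangle=Q[f]=\int d^3y\,w^{5/2}\left[(\partial_zf)^2+\lambda^{-2}|\nabla_\rho f|^2\right]. \tag{3}$$

This is a weighted Laplacian for the metric $(dz^2+\lambda^2d\boldsymbol\rho^2)/w^2$, in which the surface is infinitely distant. On a complete weighted manifold the Laplacian is essentially self-adjoint on smooth functions of compact support [9]. No boundary condition is therefore needed, and inequalities proved for such functions hold for all $f$ with finite norm and finite $Q$.

Let $\gamma=3I$ be the bottom of the spectrum of $L$ on axially symmetric functions that are odd in $z$. This is the asymptotic decay rate of the dipole $\langle z,e^{-tL}z\rangle$. Indeed, diffusion preserves positivity in the half $z>0$, and every odd test function is bounded by a multiple of $|z|$.

The surface turns out to produce a continuous spectrum. For smooth $f/\varphi$, partial integration gives

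$$Q[f]=\int d^3y\left\{w^{1/2}\frac{L\varphi}{\varphi}f^2+w^{5/2}\varphi^2\left[\Big(\partial_z\frac f\varphi\Big)^2+\lambda^{-2}\Big|\nabla_\rho\frac f\varphi\Big|^2\right]\right\}. \tag{4}$$

For $\varphi=z^kw^{-a}$ with $k=0$ or $1$, differentiation gives

$$\frac{L\varphi}{\varphi}=2a(3-2a)\,q+\left[k(5-4a)-2a(1+2\lambda^{-2})\right]w, \tag{5}$$

where $q=z^2+\lambda^{-2}\rho^2\ge q_0(1-w)$ and $q_0=\min(1,\lambda^{-2})$.

Choosing $k=0$ and $a=3/4$ yields $Q[f]\ge\frac94q_0\|f\|^2-c\int d^3y\,w^{3/2}f^2$ with a constant $c$. The last term is a relatively compact perturbation, because its extra factor $w$ vanishes at the surface. Only discrete levels can therefore lie below $\frac94q_0$.

Conversely, take $f=w^{-a}h$ with $h$ smooth, and let $a\uparrow3/4$. The norm concentrates at the surface, and $Q/\|f\|^2$ tends to $\frac94$ times the surface average of $q$ with weight $h^2$. An odd, axially symmetric $h$ can bring this average arbitrarily close to $q_0$. The continuum (essential spectrum) thus begins at

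$$\gamma_c=\tfrac94\min(1,\lambda^{-2}). \tag{6}$$

In flat traps the continuum takes over. For $\lambda\ge1$, $k=1$ and $a=3/4$, Eq. (5) is at least $\frac94\lambda^{-2}+(\frac12-\frac{21}4\lambda^{-2})w$. By Eq. (4), no odd mode lies below $\gamma_c$ once the bracket is nonnegative, so

$$\tau^{-1}=\frac{9D_0}{4R_\perp^2}\qquad\text{for }\lambda^2\ge\frac{21}2 . \tag{7}$$

The final decay of an axial dipole is then controlled by the radial size.

In a sphere all levels below the continuum can be found. Write $f=Y_l\,w^{-a}F(v)$, where $v=|\mathbf y|^2$ and $Y_l$ is a harmonic polynomial of degree $l$. Parametrize the eigenvalue as $2a(3-2a)$ with $0\le a<3/4$. Then

$$v(1-v)F''+\left[l+\tfrac32-(l+4-2a)v\right]F'-(a_--a)(a_+-a)F=0, \tag{8}$$

with $2a_\pm=l+3\pm\sqrt{l^2+l+9}$.

The regular solution is ${}_2F_1(a_--a,\,a_+-a;\,l+\frac32;\,v)$. Unless the series terminates, it grows as $w^{2a-3/2}$ at the surface, and $f$ is not normalizable. Termination requires $a-a_-$ to be a nonnegative integer. Since $a_-\ge0$ and $a<3/4$, only $a=a_-$ is possible, and $a_-<3/4$ means $l\le3$. The complete list is

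$$\gamma_l=(2l+3)\sqrt{l^2+l+9}-2l^2-4l-9,\qquad l=0,1,2,3. \tag{9}$$

The dipole has $\gamma_1=5\sqrt{11}-15$, so $I\simeq0.528$. The only other level in its symmetry class is $\gamma_3=9\sqrt{21}-39\simeq2.2432$.

For prolate traps $Q$ is larger than in the sphere. By the min-max principle, $\gamma\ge\gamma_1$ and the rest of the spectrum in our class lies at or above $\gamma_3$.

Now consider $f_0=z/\sqrt U$, which is a known eigenfunction of one-dimensional problems with beta weights [10]. It has $\|f_0\|^2=\pi^2/12$ and $Q[f_0]=\pi^2/7$, so $\gamma\le12/7$. For a matching lower bound we introduce the current

$$j_z=U\theta^{5/2},\qquad \mathbf j_\rho=\tfrac17z\,\boldsymbol\rho\,\theta^{3/2}(4-3\theta). \tag{10}$$

One has $\partial_zj_z=z(3\theta^{5/2}-5\theta^{3/2})$, and $\nabla_\rho\cdot[\boldsymbol\rho K(\theta)]=-2\partial_\theta[(1-\theta)K]$ for any $K$. Hence $\nabla\cdot\mathbf j=-\frac{12}7w^{1/2}f_0$. The dissipation of this current is

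$$W[\mathbf j]\equiv\int d^3y\,\frac{j_z^2+\lambda^2j_\rho^2}{w^{5/2}}=\frac{\pi^2}7\left(1+\frac{22}{147}\lambda^2\right), \tag{11}$$

where we used $\int_0^1\theta^{1/2}(1-\theta)(4-3\theta)^2d\theta=44/21$.

Partial integration and the Schwarz inequality give $(\frac{12}7\langle f_0,f\rangle)^2\le W\,Q[f]$ for every $f$. It follows that

$$m_0\equiv\frac{\langle f_0,L^{-1}f_0\rangle}{\|f_0\|^2}\le\frac7{12}\left(1+\frac{22}{147}\lambda^2\right).$$

We now apply the argument of Temple and Kato [11]. There is no spectrum between $\gamma$ and $\gamma_3$, so $(L-\gamma)(L-\gamma_3)L^{-1}\ge0$. Its expectation value in $f_0$ gives $\gamma\ge(\gamma_3-\frac{12}7)/(\gamma_3m_0-1)$. Since $\frac{22}{147}\gamma_3/(\gamma_3-\frac{12}7)<0.64$,

$$\frac{4/7}{1+0.64\lambda^2}\le I\le\frac47\qquad(\lambda\le1). \tag{12}$$

The cigar limit is therefore exactly $I=4/7$, and this value is correct to 0.7% at $\lambda=0.1$.

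We next give up the diffusion approximation and use the linearized Landau kinetic equation [12]. At unitarity the effective mass and the Landau parameters are independent of density. Let $\mathbf u$ be the momentum in units of the central Fermi momentum. The Fermi surface in phase space is then the sphere $|\mathbf y|^2+|\mathbf u|^2=1$, on which $u^2=w$.

Let $\psi(\mathbf y,\hat{\mathbf u},x)$ be the spin-antisymmetric deviation from local equilibrium, where $x$ is the quasiparticle energy from the Fermi level in units of $T$. It obeys

$$M^{-1}\partial_t\psi+A\psi+C\psi=0,\qquad A=\sum_i\Omega_i\,(u_i\partial_{y_i}-y_i\partial_{u_i}),\qquad C=\frac{\hat C}{w}. \tag{13}$$

Here $\Omega_i=v_F/R_i$, with $v_F$ the central Fermi velocity. The bounded positive operator $M=1+F^a$ contains the Landau interaction. The factor $1/w$ arises because all collision rates scale as $T^2$ divided by the local Fermi energy. For general $p$ it is replaced by $w^{-3(p-1)/2}$.

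A bar will denote the average over $\hat{\mathbf u}$ and over $x$ with weight $1/[4\cosh^2(x/2)]$. The scalar product becomes $\langle\phi,\psi\rangle=\int d^3y\,w^{1/2}\,\overline{\phi\psi}$. This is the Liouville measure, so $A$ is antisymmetric.

We use only the standard properties of the central collision operator $\hat C$. It is symmetric and invariant under rotations and reflections. It annihilates constants, and on functions of zero average it is at least $1/\tau_0$ for some time $\tau_0$. Define $g(x)$ by $\hat C(\hat u_zg)=\hat u_z$, and put

$$\tau_D=\bar g,\qquad \zeta=\frac1{1+F_0^a},\qquad D_0=\frac{v_F^2\tau_D}{3\zeta},\qquad r=3\tau_D\,\overline{\hat u_z\hat C\hat u_z}. \tag{14}$$

The number $r\ge1$ is the ratio of the exact homogeneous diffusivity [13] to its lowest variational approximation [8]. The gap of $\hat C$ implies $\overline{g^2}\le\tau_0\tau_D$.

Switching off a weak spin-dependent force gives the initial state $\psi=z$. The dipole is $d(t)=\langle b,\psi\rangle$ with $b=M^{-1}z=\zeta z$. For $s>0$ the Laplace transforms $\Psi$ and $\hat d$ satisfy

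$$(S+A)\Psi=b,\qquad S=sM^{-1}+C,\qquad \langle\Psi,S\Psi\rangle\le\langle b,\Psi\rangle=\hat d(s). \tag{15}$$

The last relation is the H theorem. We need it only as an inequality, in which form it survives approximating $C$ by bounded operators.

Consider first a long trap, with $\Omega_z\to0$ at fixed $\Omega_\perp$ and $\hat C$. The transverse mean free path is then arbitrary. As in the classical theory [5], the problem reduces to the spin conductance of a cylinder.

Put $s=\sigma\Omega_z^2$. By Eq. (15), both $\|\Psi\|$ and $\langle\Psi,C\Psi\rangle$ are $O(\Omega_z^{-2})$. Let $\Psi_-$ be the part of $\Psi$ that is odd in $u_z$. Along a subsequence, $\Omega_z^2\Psi\to f$ and $\Omega_z\Psi_-\to X$ weakly, with $\langle X,CX\rangle$ finite. The limit satisfies $Cf=0$ and $A_\perp f=0$, where $A_\perp$ is the transverse part of $A$. Hence $f$ depends on $z$ alone.

The $u_z$-odd part of Eq. (15), and its projection on any test function $h(z)$, become

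$$(C+A_\perp)X=-u_zf',\qquad \zeta\langle h,\sigma f-z\rangle=\langle u_zh',X\rangle. \tag{16}$$

Projecting the first equation on $u_zg\,h(z)$ shows that $\int U^{7/2}f'^2dz$ is finite.

On $u_z$-odd functions $C\ge1/(\tau_0w)$. In each cross section the equation $(C+A_\perp)\xi=u_z$ therefore has a unique solution of finite dissipation. The surface adds no boundary term, since $|A_\perp\ln w|\le2\Omega_\perp w^{-1/2}$ is dominated by the collision rate. Thus $X=-f'\xi$.

Let $\langle\cdot,\cdot\rangle_z$ be the scalar product in one cross section. The conductance and its hydrodynamic value are

$$G=\langle u_z,\xi\rangle_z=\langle\xi,C\xi\rangle_z,\qquad G_0=\langle u_z,C^{-1}u_z\rangle_z=\frac{2\pi}{21}\tau_DU^{7/2}.$$

With $\kappa(z)=G/G_0$, the second of Eqs. (16) is the Laplace transform of

$$\partial_tf=\frac{3D_0}{7R_z^2}\,U^{-3/2}\,\partial_z\!\left(\kappa\,U^{7/2}\partial_zf\right). \tag{17}$$

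Its solution is unique, so the limit does not depend on the subsequence. The dipole converges to that of Eq. (17) in the sense of Laplace transforms.

The conductance can be bounded without solving for $\xi$. The Schwarz inequality gives $G^2\le G_0G$, so $\kappa\le1$. For any $u_z$-odd $\phi$ we also have $\langle u_z,\phi\rangle_z=\langle\xi,(C-A_\perp)\phi\rangle_z$, and therefore

$$G\ge\frac{\langle u_z,\phi\rangle_z^2}{\langle\phi,C\phi\rangle_z+\langle A_\perp\phi,C^{-1}A_\perp\phi\rangle_z}. \tag{18}$$

The choice $\phi=u_zg$ is conserved by the transverse motion. It gives

$$\kappa\ge\frac{\left(\int_0^1\theta^{3/2}d\theta\right)^2}{\int_0^1\theta^{1/2}d\theta\,\int_0^1\theta^{5/2}d\theta}=\frac{21}{25}. \tag{19}$$

For $\kappa=1$, the function $f_0$ solves Eq. (17) with rate $12D_0/7R_z^2$. It is normalizable and positive for $z>0$, so it is the slowest odd mode by the analogue of Eq. (4). The Rayleigh quotient is monotonic in $\kappa$. Consequently the rate of Eq. (17) has

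$$\frac{12}{25}\le I\le\frac47 \tag{20}$$

for every transverse mean free path and every collision integral.

The upper end is the hydrodynamic limit. Inserting $\phi=wu_zg$ in Eq. (18) gives $\kappa^{-1}\le1+\frac{56}{495}(\Omega_\perp\tau_0U)^2$.

The opposite limit can be evaluated for a single relaxation time, where $C=1/(\tau_Dw)$ on odd functions. On a transverse orbit with angular momentum $\ell=|\boldsymbol\rho\times\mathbf u_\perp|$, the time average of $1/w$ is $(Uu_z^2+\ell^2)^{-1/2}$. Hence $\xi\to\tau_Du_z(Uu_z^2+\ell^2)^{1/2}$ as $\Omega_\perp\tau_D\to\infty$.

By scaling we may set $U=1$. The measure is then $du_z\,d\ell$ on $0\le\ell\le(1-u_z^2)/2$, and the orbit average of $w$ is $(1+u_z^2)/2$. This gives

$$\kappa\to\frac{\int_0^1du\,u^2\left[\frac18(1-u^4)-\frac12u^2\ln u\right]}{\int_0^1du\,\frac14u^2(1-u^4)}=\frac{23}{25}.$$

Using the limiting $\xi$ in Eq. (18) shows that $23/25$ is also a lower bound in this model. Its collisionless factor is therefore exactly $I=92/175$.

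For traps of general shape we use complementary variational principles of the type known from neutron transport and rarefied gases [14]. Split $\Psi=e+o$ into parts even and odd under $\mathbf u\to-\mathbf u$. Equation (15) becomes $Se+Ao=b$ and $So+Ae=0$. For any even $f$ and odd $\phi$ it follows that

$$\langle b,f\rangle=\langle e,Sf\rangle-\langle o,Af\rangle,\qquad \hat d=\langle b-A\phi,e\rangle+\langle\phi,So\rangle.$$

Estimating each product by the Schwarz inequality and applying the H theorem gives

$$\hat d\ge2\langle b,f\rangle-\langle f,Sf\rangle-\langle Af,S^{-1}Af\rangle, \tag{21}$$

$$\hat d\le\langle\phi,S\phi\rangle+\langle b-A\phi,S^{-1}(b-A\phi)\rangle. \tag{22}$$

These bounds show first that Eq. (3) is the correct hydrodynamic limit for any $\lambda$. Put $\mathcal L=D_0L/R_z^2$. On functions of zero local average $S^{-1}\le C^{-1}$, and for $f=f(\mathbf y)$ one has $\langle Af,C^{-1}Af\rangle=\zeta\langle f,\mathcal Lf\rangle$. Maximizing Eq. (21) over such $f$ gives $\hat d\ge\zeta\langle z,(s+\mathcal L)^{-1}z\rangle$, which is the diffusion result.

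In Eq. (22) take $\phi=-C^{-1}Af$, with $f$ smooth and compactly supported. Scale all collision times to zero at fixed $sR_z^2/D_0$. Up to relative corrections $O(\tau_0^2)$, the right side becomes $\zeta\langle f,\mathcal Lf\rangle+\zeta\|z-\mathcal Lf\|^2/s$. By essential self-adjointness, its infimum over $f$ is again the diffusion result.

The same bounds control the mean relaxation time $\bar\tau=\lim_{s\to0}\hat d(s)/d(0)$ at any mean free path. (They apply to both the lower and the upper limit.) For an oscillator with friction $\Gamma_{sd}$ released from rest, $\Gamma_{sd}=\omega_z^2\bar\tau$ whether or not it is overdamped. Thus $\bar\tau$ is a natural measure of spin drag in all regimes. Here we allow any $0\le p\le5/3$.

In Eq. (21) choose $f(z)$ with $f'\propto U^{3(1-p)/2}$, smoothly truncated at the tips, and remove the truncation at the end. With $N=\int_{-1}^1U^{4-3p/2}dz$, the required integrals are

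$$\langle z,f\rangle=\frac{2\pi N}{15},\qquad \int d^3y\,w^{3p/2}f'^2=\frac{2\pi N}{3p+2},\qquad \int d^3y\,w^{3-3p/2}=\frac{2\pi N}{8-3p}=3J_{2-p}\|z\|^2 .$$

In Eq. (22) choose the rigid flow $\phi_0=-\zeta u_z/\Omega_z$, which is the ansatz of Ref. [7]. It satisfies $A\phi_0=b$ exactly, and

$$\langle\phi_0,C\phi_0\rangle=\frac{\zeta rR_z^2}{9D_0}\int d^3y\,w^{3-3p/2}.$$

Optimizing the amplitude of $f$ and dividing by $d(0)=\zeta\|z\|^2$, we obtain

$$\frac{(3p+2)(8-3p)}{25}\,J_{2-p}\;\le\;\frac{3D_0\bar\tau}{R_z^2}\;\le\;r\,J_{2-p}. \tag{23}$$

The function of Eq. (2) reappears, now at the reflected exponent $2-p$.

At unitarity $J_{1/3}=2$. A second upper bound follows from $\phi=\phi_0g/\tau_D$. This choice removes the factor $r$ and leaves the residual $\zeta z(1-g/\tau_D)$. The residual has zero local average, so it contributes at most $\zeta^2\|z\|^2\tau_0^2/\tau_D$ to Eq. (22). Altogether,

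$$\frac{14}{25}\;\le\;\frac{D_0\bar\tau}{R_z^2}\;\le\;\min\left\{\frac{2r}3,\ \frac23+\frac{(\Omega_z\tau_0)^2}3\right\} \tag{24}$$

for every aspect ratio and every mean free path. The value $8/15$ implied by $J_{5/3}$ lies outside this interval.

The lower end is reached in a hydrodynamic cigar. To see this, take the current

$$j_z=\tfrac7{15}U^{3/2}\theta^{5/2},\qquad \mathbf j_\rho=\tfrac1{15}z\,\boldsymbol\rho\,U^{1/2}\theta^{3/2}(5-2\theta),$$

which obeys $\nabla\cdot\mathbf j=-w^{1/2}z$. Use it in the trial function

$$\phi=-\frac{3\zeta g}{\tau_D\,w^{3/2}}\sum_i\frac{u_ij_i}{\Omega_i}.$$

This function is bounded in $\mathbf y$, and $A\phi$ is square integrable with $\overline{A\phi}=b$. Moreover $\langle\phi,C\phi\rangle=\zeta R_z^2W[\mathbf j]/D_0$. Equation (22) then gives

$$\frac{D_0\bar\tau}{R_z^2}\le\frac{W[\mathbf j]}{\|z\|^2}+O(\tau_0^2)=\frac{14}{25}+\frac{292}{4725}\lambda^2+O(\tau_0^2),$$

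which tends to $14/25$ when first $\tau_0$ and then $\lambda$ goes to zero.

The upper end $2r/3$ is reached in the fully collisionless limit for irrational $\lambda$. Replace $C$ by $\epsilon C$ and let $\epsilon\to0$ with $s/\epsilon\to0$. Then $\hat d=O(\epsilon)$ by Eq. (22). The H theorem keeps $\langle o,Co\rangle$ bounded and makes $Se$ vanish weakly. Any weak limit of $o$ therefore solves $Ao=b$, so $o-\phi_0$ is constant along orbits.

This difference is odd under $(z,u_z)\to(-z,-u_z)$. For irrational $\lambda$, the motion over whole transverse periods approximates that reflection arbitrarily well. Hence $o=\phi_0$. The H theorem now gives $\liminf\hat d/\epsilon\ge\langle\phi_0,C\phi_0\rangle$, which matches the upper bound.

A real cloud has a thermal skin at $w\sim T/T_F$ and a classical halo, neither of which is contained in Eq. (13). They do not affect the interval $[14/25,\,2r/3]$ as $T/T_F\to0$ at fixed $\lambda$. To check this, take a scale-invariant Boltzmann equation with Pauli blocking and no mean field, whose homogeneous transport coefficients have the usual degenerate and classical limits [8]. Equations (21) and (22) then hold at any temperature.

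The trial function for the lower bound can be approximated by one supported strictly inside the Thomas-Fermi surface, where the gas becomes degenerate. The upper bound is the volume integral of the local friction. This has the form $T^{5/2}\Phi(\mu/T)$, where $\mu$ is the local chemical potential. Since $\Phi(y)\propto y^{1/2}$ for $y\to\infty$ and $\Phi(y)\propto e^{2y}$ for $y\to-\infty$, the skin and the halo contribute a vanishing fraction. Neither step depends on the ratio of mean free path to cloud size.

In terms of the central chemical potential $\mu_0=m\omega_z^2R_z^2/2$, Eq. (24) with $\Omega_z\tau_0\to0$ reads

$$\frac{28}{25}\le\frac{mD_0\Gamma_{sd}}{\mu_0}\le\frac43 . \tag{25}$$

A spin drag measurement in this regime therefore fixes $D_0$ to $\pm9\%$, with no input on the collision integral, the Landau parameters or the transverse mean free path. We have not calculated corrections in $T/T_F$, nor included superfluidity. Both may matter at the lowest temperatures of Ref. [1], so we do not refit those data.

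In summary, the low-temperature inhomogeneity factor at unitarity is exactly $4/7$ in a cigar and $(5\sqrt{11}-15)/3$ in a sphere. In flat traps the dipole decay is set by a surface continuum. Beyond diffusion theory, the factor of a long trap stays between $12/25$ and $4/7$ all the way from hydrodynamic to collisionless transverse motion. For any aspect ratio and mean free path, the mean relaxation time lies between the hydrodynamic cigar value and the rigid-flow value, and both limits are attained.
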